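\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The diameter of a graph and high values of the minimum number of distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
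\maketitle

\begin{abstract}
For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose off-diagonal pattern is described by $G$. It is shown that every connected graph of order $n$ satisfies $q(G)\le\max\{\diam(G)+1,\lceil 2n/3\rceil+2\}$. Thus, for every $k$ and all $n\ge 3k+9$, a connected graph with $q(G)\ge n-k$ consists of a shortest path and at most $k$ further vertices. This extends the known case $k=1$ to a linear range of $k$. The converse holds for matrices with nonnegative off-diagonal entries, and for graphs in which shortest paths are unique. As an application, the graphs of order $n\ge15$ with $q(G)\ge n-2$ are characterized.
\end{abstract}

\section{Introduction}

An inverse eigenvalue problem asks which spectra are compatible with a prescribed structure. When the structure is the pattern of a graph, a full answer is rarely available, and much of the work concerns coarser invariants of the spectrum. Here we consider the number of distinct eigenvalues, and ask what a graph must look like if this number is forced to be large.

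Matrices are real, and graphs are finite and simple. For a graph $G$ of order $n=|G|$, let $\Sc(G)$ be the set of symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. Let $\Nc(G)$ consist of those matrices in $\Sc(G)$ with no negative off-diagonal entry; up to sign, these are the discrete Schr\"odinger operators of $G$. Write $q(A)$ for the number of distinct eigenvalues of $A$, and set
\[
q(G)=\min\{q(A):A\in\Sc(G)\},\qquad q_N(G)=\min\{q(A):A\in\Nc(G)\}.
\]
The principal submatrix of $A$ on an index set $X$ is $A[X]$, and $A(u)$ is obtained by deleting row and column $u$. The usual graph distance is denoted by $\dist$.

Two lower bounds are standard. If two vertices are joined by a unique shortest path and this path has $r$ vertices, then $q(G)\ge r$ \cite[Theorem 3.2]{AACFMN}. If $G$ is connected, then $q_N(G)\ge\diam(G)+1$ (see \cite{LL}). Barrett, Fallat, Hall, Hogben, Lin and Shader \cite[Theorem 4.14]{SSP} determined the graphs with $q(G)\ge n-1$. By their theorem, these are exactly the graphs having a unique shortest path on at least $n-1$ vertices.

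Later work has gone in several directions. Minor monotonicity of the strong properties of \cite{SSP} was proved in \cite{Minors}, where it was used to find the minimal minors for two multiple eigenvalues. The values of $q$ for connected graphs of order six appear in \cite{Six}, and the unique shortest path bound is studied in \cite{Spect}. The equality $q(T)=\diam(T)+1$ holds for linear trees \cite{JW} and for further families of trees \cite{Dimin}, but not for all trees \cite{BF}. To our knowledge, the graphs with $q(G)\ge n-k$ have not been described for any $k\ge2$.

In this paper we prove that every connected graph of order $n$ satisfies
\[
q(G)\le q_N(G)\le\max\bigl\{\diam(G)+1,\ \lceil 2n/3\rceil+2\bigr\}
\]
(Theorem \ref{main}). So above the threshold $\lceil 2n/3\rceil+2$, only a long shortest path can make $q(G)$ large. The coefficient $2/3$ cannot be lowered below $1/2$. We then characterize the graphs of order $n\ge15$ with $q(G)\ge n-2$ (Theorem \ref{nminus2}). In contrast to the case $q(G)\ge n-1$, they include an infinite family that is not explained by unique shortest paths.

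Section \ref{sfund} develops two ways of making eigenvalues coincide. As in \cite{MS,SSP,JW}, the underlying tool is the implicit function theorem, but the matrices obtained need not have any of the strong properties. Section \ref{scorr} is combinatorial, and shows that the two constructions can be used often enough. The applications to $q(G)$ are in Section \ref{sq}.

\section{Hidden eigenvalues and strict triples}\label{sfund}

A vertex with three leaves attached suggests two sources of multiple eigenvalues. If two of the leaves have equal diagonal entries, there is an eigenvector supported on these two leaves, and its eigenvalue can be matched elsewhere in the graph. If all three have equal diagonal entries, there is a multiple eigenvalue at once. We generalize both observations and then combine them.

\subsection{Hidden eigenvalues}

\begin{defn}\label{hide}
Let $u$ be a vertex of $H$, and write $A\in\Sc(H)$ as $\begin{pmatrix} a_{uu}&\bb^\top\\ \bb&B\end{pmatrix}$ with $B=A(u)$. We say that $A$ \emph{hides $h$ eigenvalues from $u$} if $B$ has $h$ orthonormal eigenvectors that are orthogonal to $\bb$.
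\end{defn}

Equivalently, $\bb^\perp$ contains a $B$-invariant subspace of dimension at least $h$. For trees, such eigenvectors arise from the familiar device of assigning a common eigenvalue to several branches (see, for example, \cite{JW}). The next lemma applies to every connected graph.

\begin{lem}\label{hidelem}
Let $H$ be connected, and let $r$ be the largest distance from a vertex $u$ to a vertex of $H$. Then some matrix in $\Nc(H)$ hides $|H|-1-r$ eigenvalues from $u$.
\end{lem}

\begin{proof}
Assume $r\ge1$. Put $\ell(x)=\dist(u,x)$ and $f_u=\prod_{j=1}^r(\lambda-j)$. For each $x\ne u$ we seek a number $d_x$ and a polynomial $f_x$ of degree at most $r-\ell(x)$ such that
\begin{equation}\label{poly}
(\lambda-d_x)f_x=\sum_{y\sim x}\eps^{\,1+\ell(y)-\ell(x)}f_y .
\end{equation}
The exponents of $\eps$ are $0$, $1$ or $2$. Both sides have degree at most $r-\ell(x)+1$, so each $x$ contributes as many scalar equations as unknowns. For $\eps=0$ a solution is
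\[
d_x=\ell(x),\qquad f_x=\nu_x\prod_{j=\ell(x)+1}^{r}(\lambda-j),
\]
where $\nu_x>0$ is the number of shortest paths from $u$ to $x$.

Order the vertices by $\ell$. At this solution the Jacobian of the system is block triangular, and the diagonal block of $x$ is the map
\[
(\dot d,\dot f)\mapsto(\lambda-\ell(x))\dot f-\dot d\,f_x .
\]
Since $f_x$ does not vanish at $\ell(x)$, this map is injective. By the implicit function theorem, \eqref{poly} has a solution for some $\eps>0$.

Let $A\in\Nc(H)$ have the entry $\eps$ on every edge and the diagonal entry $d_x$ at each $x\ne u$. The vector $\bg=(\eps^{\ell(x)}f_x)_{x\ne u}$ can be written as $\sum_{j=0}^{r-1}\lambda^j\bg_j$, and \eqref{poly} says that $(\lambda I-B)\bg=f_u\bb$. Comparing coefficients shows that $\bg_{r-1}=\bb$ and that the span of $\bg_0,\dots,\bg_{r-1}$ is $B$-invariant. Its orthogonal complement is $B$-invariant, lies in $\bb^\perp$, and has dimension at least $|H|-1-r$.
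\end{proof}

\subsection{Strict triples}

A \emph{length function} $w$ on a connected graph assigns a positive integer to each edge. It defines a metric $\rho$, and we reserve the word \emph{geodesic} for a path that is shortest with respect to $w$.

\begin{defn}
A set of three vertices is a \emph{strict triple} if none of them lies on a geodesic between the other two, that is, if all three triangle inequalities for $\rho$ are strict. For connected $G$, let $\tau(G)$ be the largest number of disjoint strict triples, over all length functions on $G$.
\end{defn}

For unit lengths, a strict triple is a three-element general position set in the sense of \cite{MK}.

\begin{ex}\label{cycle}
Let $n\ge9$ and $t=\lfloor n/3\rfloor$. With unit lengths on $C_n$, the triples $\{i,i+t,i+2t\}$, $1\le i\le t$, are strict, because each of the arc lengths $t,t,n-2t$ is less than $n/2$. Thus $\tau(C_n)=t$.
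\end{ex}

\begin{obs}\label{fork}
Suppose that a vertex $c$ separates a vertex $g$ from two vertices $x$ and $y$, and that neither of $x,y$ lies on a geodesic from $c$ to the other. Then $\{g,x,y\}$ is a strict triple.
\end{obs}

\subsection{Combining the two constructions}

\begin{defn}
A \emph{corridor} of a connected graph $G$, with \emph{ends} $u$ and $v$, is a triple $(L,M,R)$ of connected subgraphs such that $G=L\cup M\cup R$,
\[
V(L)\cap V(M)=\{u\},\qquad V(M)\cap V(R)=\{v\},
\]
and $L-u$ and $R-v$ are disjoint. We allow $u=v$, and we allow any of the three subgraphs to be a single vertex.
\end{defn}

\begin{thm}\label{tune}
Let $(L,M,R)$ be a corridor of $G$ with ends $u,v$. Suppose that $A_L\in\Sc(L)$ hides $h_L$ eigenvalues from $u$ and that $A_R\in\Sc(R)$ hides $h_R$ eigenvalues from $v$, and put $h=h_L+h_R$. Suppose also that, for some length function $w$ on $M$, there are $t$ disjoint strict triples in $M$ that miss at least $h$ vertices of $M-\{u,v\}$. Then some $A\in\Sc(G)$ satisfies
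\[
q(A)\le |G|-t-h .
\]
If $A_L\in\Nc(L)$ and $A_R\in\Nc(R)$, then $A$ can be chosen in $\Nc(G)$.
\end{thm}

\begin{proof}
Let $B_L,\bb_L$ and $B_R,\bb_R$ be the blocks of $A_L$ and $A_R$ as in Definition \ref{hide}. After adding a scalar matrix to $B_R$, we may assume that $\spec(B_L)\cap\spec(B_R)=\emptyset$. For $\eps\in\R$ and $\bd=(d_x)_{x\in V(M)}$, define $A=A(\eps,\bd)$ as follows. Its principal submatrices on $L-u$ and $R-v$ are $B_L$ and $B_R$, and these are joined to $u$ and $v$ by $\eps\bb_L$ and $\eps\bb_R$. On $M$ it has diagonal $\bd$ and the entry $\eps^{w(xy)}$ on each edge $xy$. For $\eps>0$, this matrix has the required pattern and signs.

Pass to orthonormal eigenbases of $B_L$ and $B_R$ that contain the hidden eigenvectors. Then $A$ becomes $D\oplus C$, where $D$ is a constant diagonal matrix of order $h$. The matrix $C$ is indexed by $V(M)\cup I_L\cup I_R$, where $I_L$ and $I_R$ index the remaining eigenvectors. The block $C[I_L\cup I_R]$ is constant and diagonal. Indices in $I_L$ are joined only to $u$, and those in $I_R$ only to $v$, by constant multiples of $\eps$. In particular, $C$ is diagonal when $\eps=0$.

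\smallskip\noindent\emph{The base point.}
Let $T_1,\dots,T_t$ be the triples, and let $\eta_1,\dots,\eta_r$ be the distinct eigenvalues of $D$. Choose distinct vertices $y_1,\dots,y_r$ of $M-\{u,v\}$ outside the triples. Define $\bd^0$ by $d^0_{y_i}=\eta_i$, by $d^0_x=\mu_j$ for $x\in T_j$, and by $d^0_x=\mu_0$ otherwise. Here $\mu_0,\dots,\mu_t$ are distinct numbers outside $\spec(B_L)\cup\spec(B_R)$, chosen so that for all $j\ge1$ and all distinct $x,y\in T_j$,
\[
\kappa_{xy}:=\sum_{P}\ \prod_{p\text{ interior to }P}\frac1{\mu_j-d^0_p}\ \ne\ 0 .
\]
The sum is over the geodesics $P$ from $x$ to $y$, whose interiors avoid $T_j$ by strictness. Such a choice exists: each $\kappa_{xy}$ is a rational function of $\mu_0,\dots,\mu_t$ that is positive for large $\mu_j$, and so is not identically zero.

\smallskip\noindent\emph{Equations for the triples.}
At $(0,\bd^0)$, the number $\mu_j$ occurs on the diagonal of $C$ only in $T_j$. Hence the Schur complement of $\mu_jI-C$ on $T_j$ is analytic near $(0,\bd^0)$. Write it as
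\[
S_j=\diag(\mu_j-d_x)_{x\in T_j}-K .
\]
By the Neumann series, $K_{xy}$ is a sum over the walks of positive length from $x$ to $y$ in the graph of $C$ that have no interior vertex in $T_j$. A walk contributes the product of the entries of $C$ on its edges, divided by the product of the numbers $\mu_j-c_{pp}$ over its interior vertices $p$.

Thus $K_{xx}=O(\eps)$. For $x\ne y$, the terms of lowest order in $\eps$ come from the geodesics, since a walk that leaves $M$ or repeats a vertex can be shortened. So $K_{xy}$ is $\eps^{\rho(x,y)}$ times an analytic function whose value at $(0,\bd^0)$ is $\kappa_{xy}\ne0$. For $T_j=\{x,y,z\}$, put
\[
F_x=\mu_j-d_x-K_{xx}+\frac{K_{xy}K_{xz}}{K_{yz}},
\]
and define $F_y$ and $F_z$ symmetrically. Since $\rho(x,y)+\rho(x,z)-\rho(y,z)\ge1$, the function $F_x$ is analytic near $(0,\bd^0)$, and $F_x(0,\bd)=d^0_x-d_x$.

Suppose that $\eps\neq0$ and $F_x=F_y=F_z=0$. Then
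\[
S_j=-K_{xy}K_{xz}K_{yz}\,\mathbf{k}\mathbf{k}^\top,\qquad \mathbf{k}=(K_{yz}^{-1},K_{xz}^{-1},K_{xy}^{-1})^\top .
\]
So $S_j$ has rank one, and $\mu_j$ is a double eigenvalue of $C$.

\smallskip\noindent\emph{Equations for the hidden eigenvalues.}
If $\eta_i$ is a diagonal entry of $C[I_L]$, obtain $C_i$ from $C$ by deleting $I_L\cup\{u\}$. If it is a diagonal entry of $C[I_R]$, delete $I_R\cup\{v\}$ instead. At most one of these cases occurs, and if neither does, let $C_i=C$.

Every eigenvalue $\eta_i$ of $C_i$ is then an eigenvalue of $C$. Indeed, in the first case $\eta_i$ would be a multiple eigenvalue of $C(u)=C[I_L]\oplus C_i$, and interlacing applies; the second case is the same.

At $(0,\bd^0)$, the number $\eta_i$ occurs on the diagonal of $C_i$ only at $y_i$. Let $F_{y_i}$ be the $1\times1$ Schur complement of $\eta_iI-C_i$ on $y_i$. It is analytic near $(0,\bd^0)$ and satisfies $F_{y_i}(0,\bd)=d^0_{y_i}-d_{y_i}$. If it vanishes, then $\eta_i\in\spec(C)$.

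\smallskip
We now have one equation $F_x=0$ and one unknown $d_x$ for each $x$ in $T_1\cup\dots\cup T_t\cup\{y_1,\dots,y_r\}$; the other $d_x$ are kept fixed. The Jacobian at $(0,\bd^0)$ is $-I$, so there is a solution for all small $\eps>0$. For this solution, $C$ has order $|G|-h$, has $t$ different double eigenvalues, and has every eigenvalue of $D$ in its spectrum. Therefore $q(A)=q(C)\le|G|-h-t$.
\end{proof}

Taking $M=G$ gives the next result.

\begin{cor}\label{taucor}
For every connected graph $G$, $q_N(G)\le|G|-\tau(G)$.
\end{cor}

\section{Properties of corridors}\label{scorr}

Throughout this section $G$ is connected and has order $n$. Section \ref{ssurplus} introduces a measure of how nearly a corridor is a path. Section \ref{slarge} treats graphs for which this measure is large, and Section \ref{ssmall} treats the others by contraction.

\subsection{The surplus of a corridor}\label{ssurplus}

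\begin{defn}
The \emph{surplus} of a corridor $(L,M,R)$ with ends $u,v$ is
\[
2(\dist(u,v)+1)-|M| .
\]
Let $s(G)$ be the largest surplus of a corridor of $G$. A corridor is \emph{tight} if it has surplus $s(G)$ and, subject to this, $|M|$ is least.
\end{defn}

Note that $s(G)\ge1$, and that $s(G)=n$ if $G$ is a path.

The \emph{gates} of a corridor are the vertices that lie on every path from $u$ to $v$. List them in order as $g_0=u,g_1,\dots,g_m=v$. Each component of $M-\{g_0,\dots,g_m\}$ is adjacent either to one gate or to two consecutive gates. Let $Z_j$ be the set of vertices in those components whose last adjacent gate is $g_j$, and let $\ell_j=\dist(g_{j-1},g_j)$.

For $1\le i<\ell_j$, every path from $u$ to $v$ contains a vertex of $Z_j$ at distance $i$ from $g_{j-1}$, and no vertex of $Z_j$ is a gate. The same holds for distances from $g_j$. Hence:
\begin{equation}\label{two}
\parbox{0.85\textwidth}{For $1\le i<\ell_j$, the set $Z_j$ has at least two vertices at distance $i$ from $g_{j-1}$, and at least two vertices at distance $i$ from $g_j$.}
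\end{equation}
So the numbers $e_0=|Z_0|$ and $e_j=|Z_j|-2(\ell_j-1)$, $1\le j\le m$, are nonnegative. Counting vertices shows that the surplus is $m+1-(e_0+\dots+e_m)$.

For $0\le i\le j\le m$, the gates $g_i,\dots,g_j$ and the sets $Z_{i+1},\dots,Z_j$ form the middle part $M_{i,j}$ of another corridor. Its surplus is $j-i+1-(e_{i+1}+\dots+e_j)$. Comparing a tight corridor with $M_{0,m}$, $M_{j,m}$ and $M_{0,j-1}$ gives the following.

\begin{obs}\label{hall}
In a tight corridor $e_0=0$, and for $1\le j\le m$,
\[
e_1+\dots+e_j\le j-1\qquad\text{and}\qquad e_j+\dots+e_m\le m-j .
\]
\end{obs}

\subsection{Graphs with large surplus}\label{slarge}

\begin{lem}\label{pack}
Let $k\ge0$, and let $(L,M,R)$ be a tight corridor with ends $u,v$ and surplus $s\ge k+2$. Put $z=|M|-\dist(u,v)-1$ and $t=\min\{z,k\}$. Then, for some length function on $M$, there are $t$ disjoint strict triples in $M$ that miss at least $k-t$ vertices of $M-\{u,v\}$.
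\end{lem}

\begin{proof}
Fix a shortest path $P$ from $u$ to $v$. Give its edges length $n$, and give the other edges of $M$ length $n+1$. Then every geodesic is a shortest path in the usual sense, and every geodesic between vertices of $P$ is contained in $P$. With $E=e_1+\dots+e_m$ we have
\[
s=m+1-E,\qquad z=E+\sum_{j=1}^m(\ell_j-1).
\]
We first distribute the gates, and then complete the triples inside the sets $Z_j$.

Let $a=\min\{E,k\}$. List the indices $j$ in nondecreasing order, with $j$ repeated $e_j$ times, and let $j_1,\dots,j_a$ be the first $a$ terms. For $1\le i\le a$, reserve the pair of gates $g_{i-1},g_{m-a+i}$. These $2a$ gates are distinct, because $2a\le E+k<m+1$.

Observation \ref{hall} gives $i\le j_i-1$ and $a-i+1\le m-j_i$. So the first gate of the $i$th pair comes strictly before $g_{j_i-1}$, and the second comes strictly after $g_{j_i}$. Let $x$ be any vertex of $Z_{j_i}$ off $P$. Then neither gate lies on a path from $x$ to the other gate, and $x$ does not lie on the geodesic between them. Thus $x$ completes the pair to a strict triple.

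At least $m+1-2a\ge k+2-a$ gates are still unused. Since $t-a\le\sum_j(\ell_j-1)$, there are integers $0\le c_j\le\ell_j-1$ with sum $t-a$. Assign to each index $j$ a set of $c_j$ unused gates different from $g_{j-1}$ and $g_j$. This can be done one gate at a time, because at least $k+3-t\ge3$ gates are unused before each choice. At the end, at least $k+2-t$ gates are unused, and at least $k-t$ of them differ from $u$ and $v$.

Suppose that $\alpha$ of the gates assigned to $j$ come before $g_{j-1}$ and $\beta$ come after $g_j$. Using \eqref{two}, complete the $i$th of the former by two vertices of $Z_j$ at distance $i$ from $g_{j-1}$, one on $P$ and one off $P$. Complete the $i$th of the latter in the same way, with distances measured from $g_j$. These triples are strict by Observation \ref{fork}, and they are disjoint because $\alpha+\beta<\ell_j$.

They use $c_j\le\ell_j-1$ of the $e_j+\ell_j-1$ vertices of $Z_j$ off $P$. At least $e_j$ such vertices remain, and these suffice to complete the reserved pairs.
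\end{proof}

The pairing in the next proof is a form of Hu's scheduling rule \cite{Hu}.

\begin{lem}\label{pairs}
Let $(L,M,R)$ be a tight corridor with ends $u,v$. For some length function on $L$, there are $\lfloor(|L|-1)/2\rfloor$ disjoint pairs in $L-u$ such that neither member of a pair lies on a geodesic from $u$ to the other. The same holds for $R$ and $v$.
\end{lem}

\begin{proof}
Let the layers of $L$ at distances $1,\dots,r$ from $u$ have sizes $n_1,\dots,n_r\ge1$. We claim that
\begin{equation}\label{bushy}
n_1+\dots+n_i\ge2i\qquad(0\le i\le r).
\end{equation}
If $n_i\ge2$, this follows from the inequality for $i-1$. If $n_i=1$, then adding the first $i$ layers to $M$ produces a corridor of surplus $s(G)+2i-(n_1+\dots+n_i)$, and the claim follows from maximality.

Take a breadth-first spanning tree of $L$ rooted at $u$. Give its edges length $1$ and the other edges length $n$, so that the geodesics from $u$ are the tree paths. We pair vertices neither of which is an ancestor of the other. Treat the layers in the order $r,r-1,\dots,1$, keeping the unpaired vertices of the treated layers on a single path to the root. Let $\pi_i$ be their number after layer $i$ is treated, with $\pi_{r+1}=0$.

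At most one vertex of layer $i$ is an ancestor of an old unpaired vertex. Pair the other vertices of the layer with old unpaired vertices for as long as possible. If the old ones run out, pair the rest of the layer among themselves. This maintains the stated property and gives
\[
\pi_i\le\max\{1,\ \pi_{i+1}+2-n_i\}.
\]
Hence $\pi_1\le\max_{0\le i\le r}\,(1+2i-n_1-\dots-n_i)\le1$ by \eqref{bushy}.
\end{proof}

\begin{prop}\label{large}
Let $k\ge0$ and $s(G)\ge k+2$.
\begin{itemize}
\item[\rm(a)] If $k\le n-1-\diam(G)$, then $q_N(G)\le n-k$.
\item[\rm(b)] If $n\ge2k+s(G)+1$, then $\tau(G)\ge k$.
\end{itemize}
\end{prop}

\begin{proof}
Take a tight corridor and the $t=\min\{z,k\}$ triples of Lemma \ref{pack}. If $t=k$, then $\tau(G)\ge k$, and both statements follow with the help of Corollary \ref{taucor}. So assume that $t=z$.

(a) Let $r_L$ be the largest distance from $u$ in $L$, and let $r_R$ be the largest distance from $v$ in $R$. Then $r_L+\dist(u,v)+r_R\le\diam(G)$, so
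\[
(|L|-1-r_L)+(|R|-1-r_R)\ \ge\ n-1-\diam(G)-z\ \ge\ k-z .
\]
By Lemma \ref{hidelem}, there are matrices in $\Nc(L)$ and $\Nc(R)$ that together hide $k-z$ eigenvalues. Now apply Theorem \ref{tune}.

(b) We have $|M|=s(G)+2z$. So the number of pairs that Lemma \ref{pairs} provides in $L$ and $R$ together is at least
\[
\frac{n-|M|-2}{2}\ \ge\ k-z-\frac12 ,
\]
and hence at least $k-z$. Combine the length functions on $L$, $M$ and $R$. Complete $k-z$ of the pairs by distinct unused vertices of $M-\{u,v\}$. The resulting triples are strict by Observation \ref{fork}.
\end{proof}

\subsection{Graphs with small surplus}\label{ssmall}

By a \emph{claw} we mean a subgraph isomorphic to $K_{1,3}$, not necessarily induced. Lifting information from a contracted graph is in the spirit of the minor monotonicity theorem of \cite{Minors}. Here the contracted part also contributes a multiple eigenvalue of its own.

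\begin{lem}\label{claw}
Let $G'$ be the simple graph obtained from $G$ by contracting a claw to a vertex $c$. Then $\tau(G)\ge\tau(G')+1$ and $s(G')\le s(G)+3$.
\end{lem}

\begin{proof}
Take a length function on $G'$ that attains $\tau(G')$, and let $\rho'$ be its metric. In $G$, give the edges of the claw length $1$, and give any edges between its leaves length $2$. Give every other edge three times the length of its image in $G'$. The leaves of the claw are pairwise at distance $2$, so they form a strict triple.

Identify $c$ with the center of the claw. Then $3\rho'(x,y)\le\rho(x,y)\le3\rho'(x,y)+2$ for all $x,y\in V(G')$. As $\rho'$ takes integer values, the strict triples of $G'$ remain strict in $G$. This proves the first inequality.

For the second, take a corridor of $G'$ with surplus $s(G')$. If $c$ is not an end, the preimage of the corridor is a corridor of $G$. The distance between the ends does not decrease and the middle part gains at most three vertices, so $s(G)\ge s(G')-3$.

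Suppose instead that $c$ is an end, say $c=g_0$. If $m=0$, then $s(G')=1\le s(G)$. Otherwise, the corridor with middle part $M_{1,m}$ has surplus at least $s(G')-1$. Its middle part avoids $c$, so its preimage in $G$ has the same surplus.
\end{proof}

\begin{prop}\label{small}
If $k\ge0$, $n\ge3k+6$ and $s(G)\le k+5$, then $\tau(G)\ge k$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $s(G)\ge k+2$, then Proposition \ref{large}(b) applies, since $2k+s(G)+1\le3k+6$.

So assume that $s(G)\le k+1$. Then $G$ is not a path. If $G$ is a cycle, Example \ref{cycle} applies. Otherwise $G$ contains a claw. By Lemma \ref{claw}, contracting it gives a graph $G'$ with $|G'|\ge3(k-1)+6$ and $s(G')\le(k-1)+5$. Hence $\tau(G)\ge\tau(G')+1\ge k$.
\end{proof}

\section{Application to the minimum number of distinct eigenvalues}\label{sq}

\subsection{The diameter bound}

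\begin{thm}\label{main}
If $G$ is a connected graph of order $n$, then
\[
q(G)\le q_N(G)\le\max\bigl\{\diam(G)+1,\ \lceil 2n/3\rceil+2\bigr\}.
\]
\end{thm}

\begin{proof}
The right-hand side equals $n-k$, where $k=\min\{n-1-\diam(G),\ \lfloor n/3\rfloor-2\}$. We may assume that $k\ge1$. If $s(G)\ge k+2$, apply Proposition \ref{large}(a). Otherwise $\tau(G)\ge k$ by Proposition \ref{small}, and Corollary \ref{taucor} applies.
\end{proof}

The next two results follow from Theorem \ref{main} and the lower bounds quoted in the introduction.

\begin{cor}\label{allk}
Let $k\ge0$, and let $G$ be a connected graph of order $n\ge3k+9$. Then $q_N(G)\ge n-k$ if and only if $\diam(G)\ge n-k-1$. In particular,
\[
q(G)\ge n-k\quad\text{implies}\quad\diam(G)\ge n-k-1 .
\]
The converse of this implication holds if all shortest paths in $G$ are unique, as they are in trees and block graphs.
\end{cor}

\begin{cor}
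Let $G$ be connected with $\diam(G)>\lceil2|G|/3\rceil$. Then $q_N(G)=\diam(G)+1$. If some two vertices at distance $\diam(G)$ are joined by a unique shortest path, then also $q(G)=\diam(G)+1$.
\end{cor}

\begin{rem}\label{fan}
Let $G$ be the fan obtained by joining a vertex to all vertices of $P_{n-1}$. An eigenvector of a matrix in $\Sc(G)$ is determined by its entries at this vertex and at one end of the path. So every multiplicity is at most $2$, and $q(G)\ge n/2$, although $\diam(G)\le2$. Thus the coefficient $2/3$ in Theorem \ref{main} cannot be replaced by a number less than $1/2$.
\end{rem}

\subsection{Graphs with $q(G)\ge|G|-2$}

We use the following facts from \cite{SSP}, numbered as in its arXiv version.
\begin{itemize}
\item[(F1)] $q(G)$ is at most the largest order of a component of $G$ (Remark 4.5).
\item[(F2)] If $G$ contains a $6$-cycle, then $q(G)\le|G|-3$ (Corollary 4.12).
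\item[(F3)] If $q(G)\ge|G|-1$, then $G$ has a unique shortest path on $q(G)$ vertices (Proposition 4.13 and Theorem 4.14).
\end{itemize}

\begin{thm}\label{nminus2}
A graph $G$ of order $n\ge15$ has $q(G)\ge n-2$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $G$ has a unique shortest path on at least $n-2$ vertices;
\item[\rm(b)] $G$ is obtained from a path $p_0p_1\cdots p_{n-3}$ by adding a vertex $x$ adjacent to $p_{i-1}$, $p_{i+1}$ and possibly $p_i$, for some $0<i<n-3$, and then attaching a leaf $y$ to $x$.
\end{itemize}
\end{thm}

\begin{proof}
The sufficiency of (a) is \cite[Theorem 3.2]{AACFMN}. Suppose that (b) holds, put $d=n-3$, and let $A\in\Sc(G)$. Delete row $p_d$ and column $p_0$ from $a_{yy}I-A$. Row $y$ and column $y$ then each contain one nonzero entry. Expanding along them leaves a triangular matrix with diagonal entries $-a_{p_jp_{j+1}}$, so this minor is nonzero. Therefore the $(p_0,p_d)$ entry of
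\[
(\lambda I-A)^{-1}=\sum_{j\ge0}\lambda^{-j-1}A^j
\]
is not identically zero. That entry vanishes in each of $I,A,\dots,A^{d-1}$, so these matrices do not span all powers of $A$. Hence $q(A)\ge d+1=n-2$.

Conversely, suppose that $q(G)\ge n-2$. If $G$ is disconnected, then by (F1) it has a component $H$ with $n-2\le|H|\le n-1$. Given a matrix in $\Sc(H)$, the remaining one or two vertices can be given eigenvalues from its spectrum. So $q(H)\ge q(G)\ge|H|-1$, and (F3) gives (a).

Now let $G$ be connected, and assume for a contradiction that neither (a) nor (b) holds. By Corollary \ref{allk}, $d:=\diam(G)\ge n-3$. Let $P=p_0\cdots p_d$ be a shortest path of this length. At most two vertices lie off $P$, and there is a second shortest path from $p_0$ to $p_d$. By (F2), $G$ has no $6$-cycle. Therefore some vertex $x$ off $P$ is adjacent to both $a=p_{i-1}$ and $b=p_{i+1}$, for some $i$. Reversing $P$ if necessary, we may assume that $i\ge d/2\ge6$. Put $x'=p_i$, and let $y$ be the other vertex off $P$, if there is one.

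Let $X=\{x,x',y\}$ if $y$ exists and all its neighbors lie in $\{a,b,x,x'\}$, and let $X=\{x,x'\}$ otherwise. If $y$ exists and $y\notin X$, then $y$ is adjacent to some $p_j$ with $|j-i|\ge2$. Since $P$ is a shortest path and there is no $6$-cycle, all neighbors of $y$ then lie on $P$, strictly on one side of $p_i$. So in every case $G-X$ has two components, $M\ni a$ and $Q\ni b$, and they are joined to $X$ only at $a$ and $b$.

Let $L$ be the single vertex $p_0$, and let $R$ be induced by $\{a\}\cup X\cup V(Q)$. Then $(L,M,R)$ is a corridor with ends $p_0$ and $a$, and $M$ has at least four other vertices on $P$.

We construct $A_R\in\Sc(R)$. Let $B=A_R[X]$, and let $\ba,\bb\in\R^X$ hold the entries that join $a$ and $b$ to $X$. Suppose that $U\subseteq\ba^\perp$ is a $B$-invariant subspace containing $\bb$. Then, however the other entries are chosen, $U\oplus\R^{V(Q)}$ is invariant under $A_R(a)$. Thus $A_R$ hides $\dim U+|Q|$ eigenvalues from $a$. There are three cases, in which coordinates are ordered as $x,x',y$.

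\begin{enumerate}
\item \emph{The vertex $a$ is adjacent to all of $X$.} Let $B$ be the Laplacian matrix of the subgraph induced by $X$, and let $\ba$ be the all-ones vector. Let $\bb$ have the required support and sum zero. Take $U=\ba^\perp$, which has dimension $|X|-1$.

\item \emph{We have $y\in X$ and $y\not\sim a$, and $y$ is adjacent to both or neither of $x,x'$.} Choose $B$ with $B_{xx}=B_{x'x'}$ and $B_{xy}=-B_{x'y}$. Then $\ba=(1,1,0)^\top$ is an eigenvector of $B$. Take $\bb=(1,-1,*)^\top$ and $U=\ba^\perp$, which has dimension $2$.

\item \emph{We have $y\in X$ and $y\not\sim a$, and $y$ is adjacent to exactly one of $x,x'$.} By symmetry, assume $y\sim x$. Since (b) fails, $y\sim b$. Let $B$ be the Laplacian matrix, let $\bb$ be the all-ones vector, and let $\ba=(1,-1,0)^\top$. Take $U$ to be the span of $\bb$. Here $|Q|\ge2$, for otherwise $p_0\cdots p_{i-1}xy$ would be a unique shortest path on $d+1$ vertices.
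\end{enumerate}

So $A_R$ hides three eigenvalues from $a$, unless $|X|=2$ and $|Q|=1$. Outside this exceptional case, Theorem \ref{tune} with $t=0$ gives $q(G)\le n-3$, a contradiction.

In the exceptional case $i=d-1$, and $A_R$ hides two eigenvalues. The vertex $y$ exists, for otherwise $p_0\cdots p_i$ would be a unique shortest path on $n-2$ vertices. Then $y$ lies in $M$ and has a neighbor $p_j$ with $j\le i-2$. We can take $j\ge1$, since otherwise $y$ would be a leaf at $p_0$, at distance $d+1$ from $p_d$.

In $M$, give the edge $yp_j$ and the edges of $P$ length $1$, and give the other edges length $n$. Then $\{p_0,y,a\}$ is a strict triple. Theorem \ref{tune} with $t=1$ and $h=2$ again gives $q(G)\le n-3$.
\end{proof}

\begin{rem}
The graphs in (a) are easily listed. Each consists of a path on $n-2$ vertices and two further vertices, each joined to at most two consecutive vertices of the path. If the two further vertices are adjacent, then every neighbor of one on the path is within distance two, along the path, of every neighbor of the other.

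A graph in (b) with $2\le i\le n-5$ does not satisfy (a). For $i$ near $n/2$, its longest unique shortest path has only about $n/2$ vertices. Thus, even for connected graphs, the spectator number of \cite{Spect} (the number of vertices outside a longest unique shortest path) is not bounded by any function of $|G|-q(G)$.
\end{rem}

\section{Conclusions}

The connection between large values of $q(G)$ and long shortest paths, found in \cite{SSP} for $q(G)\ge|G|-1$, persists for connected graphs throughout the range $q(G)>\lceil2|G|/3\rceil+2$. In this range the diameter determines $q_N(G)$ exactly, and it determines $q(G)$ when shortest paths are unique.

Two questions are left open. First, we have not determined the best coefficient in Theorem \ref{main}. It lies between $1/2$ and $2/3$, and we know of no example that rules out $1/2$. Second, Theorem \ref{nminus2} does not cover orders below $15$. Some restriction on the order is necessary, since $q(K_{2,3})=3$ \cite{AACFMN} and $K_{2,3}$ satisfies neither (a) nor (b).

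\begin{thebibliography}{99}

\bibitem{AACFMN}
B.~Ahmadi, F.~Alinaghipour, M.~S. Cavers, S.~Fallat, K.~Meagher, and S.~Nasserasr.
Minimum number of distinct eigenvalues of graphs.
{\em Electron. J. Linear Algebra}, 26:673--691, 2013.

\bibitem{Dimin}
L.~E. Allem, R.~O. Braga, C.~Hoppen, E.~R. Oliveira, L.~S. Sibemberg, and V.~Trevisan.
Diminimal families of arbitrary diameter.
arXiv:2302.00835.

\bibitem{Spect}
S.~Allred, C.~Erickson, K.~Grace, H.~T. Hall, and A.~Jensen.
A combinatorial bound on the number of distinct eigenvalues of a graph.
arXiv:2209.11307.

\bibitem{BF}
F.~Barioli and S.~M. Fallat.
On two conjectures regarding an inverse eigenvalue problem for acyclic symmetric matrices.
{\em Electron. J. Linear Algebra}, 11:41--50, 2004.

\bibitem{Minors}
W.~Barrett, S.~Butler, S.~M. Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, B.~L. Shader, and M.~Young.
The inverse eigenvalue problem of a graph: Multiplicities and minors.
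{\em J. Combin. Theory Ser. B}, 142:276--306, 2020.

\bibitem{SSP}
W.~Barrett, S.~Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, and B.~L. Shader.
Generalizations of the Strong Arnold Property and the minimum number of distinct eigenvalues of a graph.
{\em Electron. J. Combin.}, 24(2):P2.40, 2017. arXiv:1511.06705.

\bibitem{Six}
B.~Bjorkman, L.~Hogben, S.~Ponce, C.~Reinhart, and T.~Tranel.
Applications of analysis to the determination of the minimum number of distinct eigenvalues of a graph.
arXiv:1708.01821.

\bibitem{Hu}
T.~C. Hu.
Parallel sequencing and assembly line problems.
{\em Oper. Res.}, 9:841--848, 1961.

\bibitem{JW}
C.~R. Johnson and T.~Wakhare.
The inverse eigenvalue problem for linear trees.
arXiv:1906.06257.

\bibitem{LL}
A.~Laikhuram and J.~C.-H. Lin.
Inverse eigenvalue problem for discrete Schr\"odinger operators of a graph.
arXiv:2506.15430.

\bibitem{MK}
P.~Manuel and S.~Klav\v{z}ar.
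A general position problem in graph theory.
{\em Bull. Aust. Math. Soc.}, 98:177--187, 2018.

\bibitem{MS}
K.~H. Monfared and B.~L. Shader.
Construction of matrices with a given graph and prescribed interlaced spectral data.
{\em Linear Algebra Appl.}, 438:4348--4358, 2013.

\end{thebibliography}
\end{document}
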